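\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Classification of quadratic Hamiltonians on $e(3)$\\
with $a_1=a_2\ne a_3$ and an integral of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}
This paper deals with the Hamiltonians
\begin{equation}\label{gen}
H=(M,AM)+(M,B\gamma)+(\gamma,C\gamma)+(P,M)+(Q,\gamma),
\end{equation}
in which the complex matrices $B,C$ and vectors $P,Q$ are arbitrary and
\begin{equation}\label{A}
A=\mathrm{diag}(a_1,a_2,a_3),\qquad a_1=a_2\ne a_3,\qquad a_i\ne0 .
\end{equation}
The Poisson structure is that of $e(3)$,
\[
\{M_i,M_j\}=\eps_{ijk}M_k,\qquad \{M_i,\gamma_j\}=\eps_{ijk}\gamma_k,\qquad
\{\gamma_i,\gamma_j\}=0,
\]
with Casimir functions $J_1=(\gamma,\gamma)$ and $J_2=(\gamma,M)$. The class
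contains the dynamically symmetric heavy top, the gyrostat and the rigid body
in an ideal fluid \cite{BM}. We call $H$ {\it integrable} if it has a rational
first integral that is functionally independent of $H,J_1,J_2$.

Section \ref{known} recalls the known integrable cases. The classification is
stated in section \ref{results}, and its completeness is proved in sections
\ref{tools} and \ref{proof}.

The closest earlier work is that of Wolf and Efimovskaya \cite{WE}, who used
computer algebra to list the Hamiltonians (\ref{gen}), (\ref{A}) with a
polynomial integral of degree four. Results with no bound on the degree are
known for subclasses: the heavy top \cite{Zig}, the heavy gyrostat \cite{Gav},
and integrability conditions for the Kirchhoff equations, where $P=Q=0$
\cite{KO,Sal,Sad,Bor}. The last four papers precede Sokolov's discovery
\cite{Sok1} of an integrable case with $a_1=a_2$ and non-diagonal $B$. For a
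related class on $so(4)$ and $so(3,1)$, Sokolov and Wolf \cite{SW} carried the
computer classification to degree eight (six with linear terms) and left
completeness in all degrees open. One undecided Hamiltonian of that class was
treated in \cite{Sak,Chr}. A recent survey is \cite{Sok3}.

We remove the restriction on the degree for the whole class (\ref{gen}),
(\ref{A}). There are exactly six integrable families, shown in table 1. The
last two are absent from \cite{WE}, and the one with $a_3/a_1=5/4$ appears to
be new. It follows that an integrable Hamiltonian of this class always has a
polynomial integral of degree at most six, and of degree at most four if its
coefficients are real.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
family & formula & $a_3/a_1$ & degree of integral\\ \hline\hline
Lagrange--Kirchhoff & (\ref{F1}) & any & 1\\ \hline
Zhukovsky--Volterra--Rubanovsky & (\ref{F2}) & any & 2\\ \hline
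Kowalewski--Yehia--Sokolov & (\ref{F3}) & 2 & 4\\ \hline
Wolf--Efimovskaya & (\ref{F4}) & 2 & 4\\ \hline
new case & (\ref{F5}) & $5/4$ & 4\\ \hline
limit of a Sokolov--Wolf case & (\ref{F6}) & $4/3$ & 6\\ \hline
\end{tabular}\\[6pt]
Table 1. The integrable families
\end{center}

The proof needs no computer. A birational change of variables turns $H$ into a
Toda-like Hamiltonian whose exponentials have momentum-dependent coefficients.
Its terms can then be tested one after another, each test being a first order
linear equation in one variable. The idea of starting from an extreme exponent
and its neighbour comes from the work of Kozlov and Treshchev on generalized
Toda lattices \cite{KT}, and the link between such lattices and reflection
groups goes back to Bogoyavlensky \cite{Bog}.

\section{Known integrable Hamiltonians}\label{known}
We normalize $a_1=a_2=1$ and put $\kappa=a_3-1$, so that $\kappa\ne0,-1$. Let
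\[
x=M_1+iM_2,\quad y=M_1-iM_2,\quad m=M_3,\qquad
u=\gamma_1+i\gamma_2,\quad v=\gamma_1-i\gamma_2,\quad w=\gamma_3 .
\]
We write $[f,g]=i\{f,g\}$ and $\dot f=[H,f]$. The non-zero brackets are
\begin{gather*}
[m,x]=x,\quad [m,y]=-y,\quad [x,y]=2m,\quad [m,u]=u,\quad [m,v]=-v,\\
[x,v]=2w,\quad [y,u]=-2w,\quad [x,w]=-u,\quad [y,w]=v,
\end{gather*}
and $J_1=uv+w^2$, $J_2=mw+\frac12(xv+yu)$. Put
\begin{gather*}
G=(M,M)=xy+m^2,\qquad H_0=G+\kappa m^2,\\
Y_+=mu-xw,\qquad Y_0=\tfrac12(xv-yu),\qquad Y_-=yw-mv .
\end{gather*}
The $Y$'s are the components of $i\gamma\times M$. One has
\begin{equation}\label{br}
\begin{gathered}
{}[G,u]=2Y_+,\quad [G,w]=2Y_0,\quad [G,v]=2Y_-,\quad [G,Y_+]=2Gu-2J_2x,\\
[Y_+,u]=u^2,\quad [Y_+,w]=uw,\quad [Y_+,v]=-w^2-J_1,\quad [Y_0,w]=w^2-J_1 .
\end{gathered}
\end{equation}

Hamiltonians are considered modulo linear combinations of $1,J_1,J_2$. Two of
them are {\it equivalent} if they are related by a composition of the following
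linear automorphisms of the bracket:
\begin{itemize}
\item {\it scalings}
$(x,y,m,u,v,w)\to(t_1x,\,y/t_1,\,m,\,t_1t_2u,\,t_2v/t_1,\,t_2w)$;
\item the involution $\sigma:(x,y,m,u,v,w)\to(y,x,-m,v,u,-w)$, which
interchanges $Y_+$ and $Y_-$ and changes the sign of $Y_0$;
\item {\it shifts along} a linear function $\chi$ of $\gamma$, given by
$M\to M+t[M,\chi]$, $\gamma\to\gamma$. They send $H$ to
$H+t[H,\chi]+\frac12t^2[[H,\chi],\chi]$.
\end{itemize}
All parameters in the formulas below are arbitrary complex numbers. References
for the classical cases can be found in \cite{BM}.

{\bf Cases with arbitrary $a_3$.}

{\it The Lagrange--Kirchhoff case:}
\begin{equation}\label{F1}
H=H_0+c_1mw+c_2w^2+c_3m+c_4w,
\end{equation}
with the integral $I=m$.

{\it The Rubanovsky case:}
\begin{equation}\label{F2}
H=H_0-b\,yu+c_+x+c_-(y+bv)+c_0m+\frac b\kappa\,(c_+u+c_-v+c_0w),
\end{equation}
with the integral $I=\kappa m^2+c_+x+c_-(y+bv)+c_0m$. For $b=0$ this is the
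Zhukovsky--Volterra gyrostat.

{\bf Cases with $a_3=2$.}

{\it The Kowalewski--Yehia--Sokolov case} \cite{Sok1,Sok2}:
\begin{equation}\label{F3}
H=G+(m+\lambda)^2+c_+(bY_++qu)+c_-(bY_-+qv).
\end{equation}

{\it The Wolf--Efimovskaya case} \cite{WE}:
\begin{equation}\label{F4}
H=G+(m+\lambda)^2+bY_++qu+cy .
\end{equation}
Both have a quartic integral, which is written out in section \ref{integrals}.
Up to equivalence, (\ref{F1})--(\ref{F4}) is the list of \cite[Theorem 1]{WE}
together with the limiting case $b=0$ of (\ref{F2}).

\section{Results}\label{results}
\subsection{The classification.}

{\bf Theorem.} {\it A Hamiltonian} (\ref{gen}), (\ref{A}) {\it with $a_1=1$
has an additional rational integral iff it is equivalent to one of the
following:}
\begin{itemize}
\item (\ref{F1}), (\ref{F2}), (\ref{F3}) {\it or} (\ref{F4});
\item {\it the Hamiltonian}
\begin{equation}\label{F5}
H=G+\mu^2+xu,\qquad \mu=\tfrac12(m+\lambda),
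\end{equation}
{\it with the quartic integral}
\[
I=(G-\mu^2)^2+2(G+\mu^2)\,xu-4\mu\,xY_+-4J_2\,x^2;
\]
\item {\it the Hamiltonian}
\begin{equation}\label{F6}
H=G+\tfrac13\mu^2+Y_+,\qquad \mu=m+\lambda,
\end{equation}
{\it with the sextic integral}
\[
I=GF^2+3J_2\,\mu xF+\tfrac94J_2^2\,x^2,\qquad F=G-\mu^2+\tfrac32(Y_+-\mu u).
\]
\end{itemize}

{\bf Corollary.} {\it Every integrable Hamiltonian} (\ref{gen}), (\ref{A})
{\it has an additional polynomial integral of degree at most $6$, and this
bound is sharp. An integrable Hamiltonian with real coefficients is equivalent
to} (\ref{F1}), (\ref{F2}) {\it or} (\ref{F3}), {\it and so has an additional
polynomial integral of degree at most $4$.}

\medskip\noindent{\bf Remarks}\\
1. For $\lambda=0$ the Hamiltonian (\ref{F5}) is
\[
H=M_1^2+M_2^2+\tfrac54M_3^2+(M_1+iM_2)(\gamma_1+i\gamma_2).
\]
Its integral is quartic, but it lies outside the normal form used in
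\cite{WE}. There the upper left $2\times2$ block of $B$ is diagonal, so $xu$
and $yv$ have equal coefficients. Equivalences only rescale or interchange
these two coefficients, so over $\C$ that normal form cannot always be
reached.\\
2. The Hamiltonian (\ref{F6}) is obtained from the $so(3,1)$ case of
\cite[Example 3 and Proposition 1]{SW} by taking both constant vectors
isotropic, which contracts the bracket to $e(3)$. Its integrability should
therefore be credited to \cite{SW}.\\
3. The theorem also holds for algebraic integrals, because the coefficients of
the minimal polynomial of such an integral are rational integrals.\\
4. Integrals that exist only for $J_2=0$, and quantum integrals, are not
classified here.

\subsection{Verification of the integrals.}\label{integrals}
The case (\ref{F1}) is clear. For (\ref{F2}), the relation $[H-I,I]=0$ follows
from
\begin{gather*}
[G-byu,\,x]=2bmu,\qquad [G-byu,\,y+bv]=-2bmv,\\
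[c_+u+c_-v+c_0w,\;c_+x+c_-y+c_0m]=0 .
\end{gather*}

For (\ref{F3}) and (\ref{F4}) we use the Poisson map of \cite{KST}. Put
\[
\Gamma_+=bY_++qu,\qquad \Gamma_0=bY_0+qw,\qquad \Gamma_-=bY_-+qv,\qquad
\rho=b^2J_1 .
\]
The $\Gamma$'s transform under $x,y,m$ as $u,w,v$ do, and
$[\Gamma_+,\Gamma_-]=2\rho m$, $[\Gamma_+,\Gamma_0]=-\rho x$,
$[\Gamma_-,\Gamma_0]=\rho y$. Both Hamiltonians have the form
$G+\mu^2+c_+\Gamma_++c_-\Gamma_-+cy$ with $\mu=m+\lambda$ and $c\,c_-=0$. The
equations of motion are
\begin{align*}
\dot x&=2\mu x-2c_-\Gamma_0-2cm,&
\dot\Gamma_+&=2(m+\mu)\Gamma_+-2(x+c)\Gamma_0-2c_-\rho m,\\
\dot y&=-2\mu y+2c_+\Gamma_0,&
\dot\Gamma_-&=-2(m+\mu)\Gamma_-+2y\Gamma_0+2c_+\rho m,\\
\dot m&=c_-\Gamma_--c_+\Gamma_++cy,&
\dot\Gamma_0&=(x+c)\Gamma_--y\Gamma_+-\rho(c_+x-c_-y).
\end{align*}
Let
\begin{gather*}
K_+=(x-c)^2-2c_-\Gamma_++c_-^2\rho,\qquad K_-=y^2-2c_+\Gamma_-+c_+^2\rho,\\
S_+=x^2-c^2-c_-^2\rho,\qquad S_-=y^2-c_+^2\rho,\\
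T=(x-c)(my-c_+\Gamma_0)-c_-y\Gamma_0+\lambda xy+c_+c_-\rho m .
\end{gather*}
Then $\dot K_\pm=\pm2(m+\mu)K_\pm\pm2\lambda S_\pm$ and
$2\dot T=S_+K_--S_-K_+$. Hence $I=K_+K_--4\lambda T$ is an integral.

For (\ref{F5}) the relations (\ref{br}) give
\begin{gather*}
\dot x=\mu x,\qquad \dot\mu=-xu,\qquad \dot G=-2xY_+,\\
\dot u=2Y_++\mu u,\qquad \dot Y_+=2Gu-2J_2x+\mu Y_+-xu^2 .
\end{gather*}
The derivative of $G-\mu^2$ is $2x(\mu u-Y_+)$, and that of
$2J_2x^2-(G+\mu^2)xu+2\mu xY_+$ is $2x(\mu u-Y_+)(G-\mu^2)$. Hence $\dot I=0$.

For (\ref{F6}) they give
\begin{gather*}
\dot x=\tfrac23\mu x,\qquad \dot\mu=-Y_+,\qquad \dot G=2J_2x-2Gu,\\
\dot u=2Y_++\tfrac23\mu u+u^2,\qquad \dot Y_+=2Gu-2J_2x+\tfrac23\mu Y_+ .
\end{gather*}
It follows that $\dot F=uF-J_2x$, and then
\[
\frac{d}{dt}(GF^2)=2J_2xF(F-G),\qquad
\frac{d}{dt}(\mu xF)=-\tfrac23xF(F-G)-J_2\mu x^2 .
\]
Together with $\frac d{dt}x^2=\frac43\mu x^2$ this gives $\dot I=0$.

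In all six cases the restrictions of $H$ and $I$ to $\gamma=0$ are independent
functions of $M$. So the parts of $H,I,J_1,J_2$ of lowest degree in $\gamma$
are independent, and therefore these four functions are independent.

\section{Necessary conditions for integrability}\label{tools}
\subsection{Toda variables and weights.}
Put $\xi=u/x$ and $p=Y_+/u$. Among $p,m,\xi,x$ the only non-zero brackets are
$[p,\xi]=\xi$ and $[m,x]=x$. Conversely,
\begin{equation}\label{chart}
\begin{gathered}
u=\xi x,\qquad w=(m-p)\xi,\qquad v=\frac{J_1-w^2}{u},\qquad
y=\frac{G-m^2}{x},\\
G=p^2+\frac{2J_2}{\xi}-\frac{J_1}{\xi^2}.
\end{gathered}
\end{equation}
Thus $\C(M,\gamma)=\K(J_1,J_2)$, where $\K=\C(p,m,\xi,x)$. By $H$ {\it on the
level} $(c_1,c_2)$ we mean the element of $\K$ obtained by setting $J_1=c_1$,
$J_2=c_2$. On the level $(0,0)$, called the zero level,
\begin{equation}\label{cone}
v=-\frac{(m-p)^2\xi}{x},\qquad y=\frac{p^2-m^2}{x},\qquad
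(Y_+,Y_0,Y_-)=(pu,pw,pv).
\end{equation}
We write
\[
z=(p,m),\qquad e^{(k,l)}=\xi^kx^l,\qquad
\ip{(k,l)}{(k',l')}=kk'+\kappa ll',\qquad \beta=(-1,0).
\]
Then $H_0=\ip zz+2J_2e^\beta-J_1e^{2\beta}$.

Modulo Casimir functions, $H-H_0$ is a linear combination of the terms in
table 2. Here $k$ is the degree of a term $f$ in $\gamma$, and $[m,f]=lf$. We
put $r=0$ for quadratic terms and $r=1$ for linear ones. By (\ref{cone}) the
terms remain linearly independent on the zero level.

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}\hline
 & $l=2$ & $l=1$ & $l=0$ & $l=-1$ & $l=-2$\\ \hline\hline
$k=1,\ r=0$ & $xu$ & $Y_+,\ mu$ & $Y_0,\ mw$ & $Y_-,\ mv$ & $yv$\\ \hline
$k=2,\ r=0$ & $u^2$ & $uw$ & $w^2$ & $vw$ & $v^2$\\ \hline
$k=0,\ r=1$ & & $x$ & $m$ & $y$ & \\ \hline
$k=1,\ r=1$ & & $u$ & $w$ & $v$ & \\ \hline
\end{tabular}\\[6pt]
Table 2. The terms of $H-H_0$
\end{center}

A {\it weight} is an integer linear combination $\omega$ of $k,l,r$ that is
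non-negative on all terms present in $H$. Multiplying each term by
$\eps^\omega$, and leaving $H_0$ unchanged, gives a family $H_\eps$. Up to a
factor, $H_\eps$ is the image of $H$ under a scaling and a substitution
$M\to tM$, and the latter only multiplies the bracket by a constant. So if $H$
is integrable, $H_\eps$ has an additional integral that is rational in $\eps$.

The following is a version of Ziglin's lemma \cite{Zig}. Differentials are
taken with respect to $p,m,\xi,x$.

\medskip
{\bf Lemma 1.} {\it Let $E$ be a field containing $\C$. Suppose that
$H\in E(p,m,\xi,x)[\eps]$ is non-constant at $\eps=0$ and has an integral
$I\in E(p,m,\xi,x,\eps)$ with $dH\wedge dI\ne0$. Then $I$ can be chosen
regular at $\eps=0$ and such that $dH\wedge dI\ne0$ at $\eps=0$.}

{\bf Proof.} Multiply $I$ by a power of $\eps$ to make it regular. If
$dH\wedge dI$ vanishes at $\eps=0$, then $\Phi(H,I)$ vanishes there for some
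irreducible polynomial $\Phi$ over $E$, while $\partial\Phi/\partial I$ does
not. Replacing $I$ by $\Phi(H,I)/\eps$ lowers the order of vanishing of
$dH\wedge dI$ by one. We repeat this until the order is zero. $\square$

\medskip
Let $H$ be integrable. Taking $E=\C(J_1,J_2)$, we see that {\it the part of
$H$ of weight zero is integrable}. Letting $(J_1,J_2)$ tend to a given point
along a generic line, we see that {\it $H$ is integrable on every level}. With
$E=\C(\eps)$ the same holds for $H_\eps$. One more application of the lemma
shows that on every level $H_\eps$ has an integral which is regular and
independent of $H_\eps$ at $\eps=0$.

\subsection{Exact perturbations.}
Our unperturbed Hamiltonians are
\begin{equation}\label{h}
h=\ip zz+\ell(z)\,e^\alpha,
\end{equation}
where $\alpha\in\Z^2$ is primitive and $\ell\ne0$ is a polynomial of degree at
most one. We write $\ell_\delta$ for the derivative of $\ell$ along a vector
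$\delta$. From now on $\dot f=[h,f]$, and $V\in\K$ is called {\it exact} if
$V=\dot S$ for some $S\in\K$.

Choose linear forms $n\ne0$ and $s$ in $z$ with $n(\alpha)=0$, $s(\alpha)=1$.
Then $\dot n=0$. Put $\K_0=\C(h,n)$. If $\alpha,\delta_0$ is a basis of
$\Z^2$, then $\K=\K_0(s,e^{\delta_0})$. We have
\[
\dot s=R,\qquad R:=-\ell e^\alpha=\ip zz-h=\ip\alpha\alpha s^2+R_1s+R_0 .
\]
Here $R_1\in\C n$, and $n,R_0$ are independent generators of $\K_0$.

Let $W=c\,\ell^{-\nu}e^\delta$, where $\delta\in\Z^2$, $n(\delta)\ne0$,
$\nu\in\Z$ and $0\ne c\in\C(n)$. For $g\in\K_0(s)$ the derivative of $gW$ is
$(Dg)W$, with
\begin{equation}\label{D}
Dg=R\,\frac{dg}{ds}+\frac{\dot W}{W}\,g,\qquad
\frac{\dot W}{W}=2\ip z\delta-(\ell_\delta+\nu\ell_\alpha)\frac R\ell .
\end{equation}

{\bf Lemma 2.} {\it The rational integrals of $h$ are the elements of $\K_0$.
If $f\in\K_0(s)$ and $fW$ is exact, then $f=Dg$ for some $g\in\K_0(s)$, and
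every finite pole of $g$ is a pole of $f$ or of $\dot W/W$.}

{\bf Proof.} At a root of $R$ the vector $z$ satisfies $\ip zz=h$ and
$n(z)=n$, so its components are algebraically independent over $\C$. In
particular $\ell$ and $dR/ds=2\ip z\alpha$ do not vanish there. If $g$ has
order $i$ at this root, $D$ multiplies its leading coefficient by
$2\ip z{\delta+i\alpha}\ne0$. Thus $D$ preserves the order at the roots of
$R$, and in particular it is injective. At any other finite point where
$\dot W/W$ is regular, $D$ raises the order of a pole by one.

Now expand the elements of $\K$ in Laurent series in $e^{\delta_0}$ over
$\K_0(s)$. The time derivative acts term by term, and on the term of degree
zero it is $R\,d/ds$. Both assertions follow. $\square$

\medskip
Suppose that $\ell_\delta+\nu\ell_\alpha=0$, that is, $\dot W=2\ip z\delta W$.
Then
\[
Ds^i=A_is^{i+1}+B_is^i+iR_0s^{i-1},\qquad
A_i=i\ip\alpha\alpha+2\ip\alpha\delta,\qquad B_i\in\C n .
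\]
An integer $j\ge0$ with $A_j=0$ is called a {\it resonance}. There is at most
one, since $\alpha$ cannot be orthogonal to both $\alpha$ and $\delta$. Put
$i_0=j+1$ if there is a resonance and $i_0=0$ otherwise. Define a
$\K_0$-linear functional on polynomials by $L(s^i)=L_i$, where
\[
L_i=0\ \ (i<i_0),\qquad L_{i_0}=1,\qquad
A_iL_{i+1}+B_iL_i+iR_0L_{i-1}=0\ \ (i\ge i_0).
\]
Then $L\circ D=0$. The $L_i$ are polynomials in $n$ and $R_0$, and
\begin{equation}\label{prod}
L_i\big|_{R_0=0}=\prod_{i_0\le t<i}(-B_t/A_t)\qquad(i\ge i_0).
\end{equation}

{\bf Lemma 3.} {\it Let $\dot W=2\ip z\delta W$. If $f\in\K_0[s]$ and $fW$ is
exact, then $L(f)=0$. Moreover, $fW$ is not exact in each of the following
cases, where degrees are taken in $s$:}
\begin{itemize}
\item[(a)] {\it there is no resonance, and $0\ne f\in\C[n,s]$ has even degree;}
\item[(b)] {\it there is no resonance, and $f$ has degree one and is not a
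$\K_0$-multiple of $\ip z\delta$;}
\item[(c)] {\it there is a resonance $j$, and $f$ has degree $j+1$;}
\item[(d)] {\it $f\in\K_0(s)$ has a simple pole at $s=0$.}
\end{itemize}

{\bf Proof.} If $f$ is a polynomial, so is the function $g$ of Lemma 2, and
$L(f)=L(Dg)=0$. In case (a), induction shows that $L_i$ has degree at most
$i/2$ in $R_0$, with equality for even $i$. Hence $L(f)\ne0$. In case (b), the
kernel of $L$ in degree at most one is spanned by $D1=2\ip z\delta$. In case
(c), $L(f)$ is the leading coefficient of $f$. Finally, $Dg$ is either regular
at $s=0$ or has a pole of order at least two, which gives (d). $\square$

\medskip
The next lemma is a form of Poincar\'e's perturbation argument.

\medskip
{\bf Lemma 4.} {\it Let $H,H'\in\K[[\eps]]$ both equal $h$ at $\eps=0$, and
let each have an integral in $\K[[\eps]]$ that is independent of $h$ at
$\eps=0$. If $H-H'=\eps^dV+O(\eps^{d+1})$, where $V\in\K_0(s)e^\delta$ and
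$n(\delta)\ne0$, then $V$ is exact.}

{\bf Proof.} By Lemma 2 the integral $I$ of $H$ starts with a rational
function $\Phi(h,n)$ such that $\partial\Phi/\partial n\ne0$. Solving
$\Phi(H,N)=I$ in power series gives an integral $N=n+O(\eps)$ of $H$. In the
same way we get an integral $N'=n+O(\eps)$ of $H'$. Then
\[
[H,N-N']+[H-H',N']=0 .
\]
If $N-N'=\eps^iS+\dots$ with $i<d$, this gives $\dot S=0$. So $S=S(h,n)$, and
we replace $N$ by $N-\eps^iS(H,N)$. We may therefore assume that
$N-N'=\eps^dS+\dots$. Now the same identity gives
$\dot S=[n,V]=n(\delta)V$. $\square$

\medskip
To {\it compare} two Hamiltonians will mean to apply Lemma 4 to their families
$H_\eps,H'_\eps$ on the zero level. Thus, if both are integrable, the part of
lowest weight of their difference must be exact, provided that
$n(\delta)\ne0$ for this part.

\subsection{Leading terms.}

{\bf Lemma 5.} {\it Let $\alpha=(k,l)$ with $kl\ne0$ and
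$\ip\alpha\alpha\ne0$. If $h+e^\beta$ has an additional integral in $\K$, then
$\kappa$ is real and positive.}

{\bf Proof.} Let $\omega$ be a real linear form, and give $e^\delta$ the
weight $\omega(\delta)$. For $0\ne I\in\K$ let $I_\omega$ be the quotient of
the parts of lowest weight of the numerator and denominator of $I$.

Let $I$ be an integral of $h+e^\beta$. If $\omega(\alpha)>0$ and
$\omega(\beta)>0$, then $I_\omega$ commutes with $\ip zz$. Since
$[\ip zz,e^\delta]=2\ip z\delta e^\delta$, it follows that
$I_\omega\in\C(z)$. In particular every non-zero integral has weight zero. For
any $\omega$ and all $\omega'$ close to it, $I_{\omega'}=(I_\omega)_{\omega'}$.
Hence $I_\omega$ is the same function $I_0(z)$ throughout the open quadrant
$\omega(\alpha),\omega(\beta)>0$.

On the boundary ray $\omega(\alpha)=0$ the function $I_\omega$ commutes with
$h$. By Lemma 2 it equals $\Phi(h,n)$, so that $I_0=\Phi(\ip zz,n)$. Thus
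$I_0$ is invariant under the orthogonal reflection along $\alpha$. The other
boundary ray shows that it is invariant under the reflection along $\beta$.

If $I$ is an additional integral, then $I_0$ is independent of $\ip zz$.
Indeed, a polynomial relation between them would produce a non-zero integral
of positive weight. The product of the two reflections therefore has finite
order, for otherwise its powers would be Zariski dense in $SO(2,\C)$. So its
trace $4k^2/(k^2+\kappa l^2)-2$ lies in $[-2,2]$. As $\kappa\ne0$, this means
that $\kappa>0$. $\square$

\medskip
{\bf Lemma 6.}
\begin{itemize}
\item[(i)] {\it If $H_0+xu$ is integrable, then $\kappa=1/4$.}
\item[(ii)] {\it If $H_0+u$ is integrable, then $\kappa=1$.}
\item[(iii)] {\it $H_0+uw$ is not integrable.}
\item[(iv)] {\it If $H_0+c_1Y_++c_2mu+c_3u^2$ is integrable, then a shift
along $u$ and a scaling reduce it either to $H_0$, or to $H_0+Y_+$ with
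$\kappa\in\{1,1/3\}$.}
\end{itemize}

{\bf Proof.} The Hamiltonian in (iv) is $H_0+\ell u+c_3u^2$ with
$\ell=c_1p+c_2m$. Put $\alpha=(1,1)$. A shift along $u$ fixes $\xi$ and $x$
and sends $z$ to $z+tu\alpha$. Its effect is
\begin{equation}\label{gauge}
\ell\to\ell+2t\ip z\alpha,\qquad c_3\to c_3+t\ell_\alpha+a_3t^2 .
\end{equation}
So we can make $c_3=0$, and we may assume that $\ell\ne0$ afterwards.

All four Hamiltonians now have the form $h+2J_2e^\beta-J_1e^{2\beta}$ with $h$
as in (\ref{h}). On suitable levels they become $h+e^\beta$ and
$h+e^{2\beta}$. Take $n$ with integer coefficients and $n(\beta)>0$, and make
the canonical substitution $e^\delta\to\eps^{n(\delta)}e^\delta$. Lemmas 1 and
4, with $H'=h$, show that {\it $e^\beta$ and $e^{2\beta}$ are exact}.

(i), (ii). Here $\ell=1$ and $\alpha=(1,l)$, with $l=2$ and $l=1$
respectively. Lemma 3(a) for $W=e^\beta$ requires a resonance,
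$j(1+\kappa l^2)=2$. So $\ip\alpha\alpha\ne0$, and $\kappa>0$ by Lemma 5.
Hence $j=1$ and $\kappa=1/l^2$.

(iii). Here $\ell=m-p$ and $\alpha=(2,1)$. For $\delta=2\beta$ the function
$W=\ell^{-2}e^{2\beta}$ satisfies $\dot W=2\ip z\delta W$, and $\ell^2W$ is
exact. Lemma 3(a) requires a resonance, $j(4+\kappa)=8$. Lemma 5 then gives
$j=1$, which contradicts Lemma 3(c).

(iv). By Lemma 5, $a_3>1$. Take $n=m-p$. Suppose first that $\ell_\alpha=0$.
Then $\ell=n$ after a scaling. For $W=e^\beta$ the equation $Dg=1$ must have a
polynomial solution. But $\dot W/W=-2p-R/n$, so $D$ raises degrees by two, a
contradiction.

After a scaling we therefore have $\ell=\nu p+(1-\nu)m$ with $\nu\in\C$, and
we take $s=\ell$. Put $\nu'=2/a_3-\nu$. The shift (\ref{gauge}) with
$t=-1/a_3$, followed by $\gamma\to-\gamma$, interchanges $\nu$ and $\nu'$. For
$W=e^\beta$ we have $\dot W/W=-2p+\nu R/s$. So the solution of $Dg=1$ is a
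Laurent polynomial in $s$, and
\[
Ds^i=(i+\nu)R_0\,s^{i-1}+(\dots)\,s^i+a_3(i-\nu')\,s^{i+1}.
\]
If the lowest exponent in $g$ is at most $0$, it equals $-\nu$. Otherwise the
highest exponent is positive and equals $\nu'$. Hence we may assume that $\nu$
is a non-negative integer.

Now take $\delta=2\beta$ and $W=s^{-2\nu}e^{2\beta}$, so that
$\dot W=2\ip z\delta W$ and $s^{2\nu}W$ is exact. By Lemma 3(a), $j=4/a_3$ is
an integer, and $j\le3$ because $a_3>1$. From $p=s-(1-\nu)n$ and $m=s+\nu n$
we find
\[
B_i=2n\,\big(i(a_3\nu-1)+2-2\nu\big).
\]
Suppose that $2\nu>j$. Then the bracket increases with $i$ and equals
$2\nu-j+2>0$ at $i=j$. By (\ref{prod}) we get $L_{2\nu}\ne0$, a contradiction.
So $2\nu\le j\le3$.

If $\nu=1$, then $\ell u=Y_+$ and $a_3\in\{2,4/3\}$. If $\nu=0$, Lemma 3(a)
for $W=e^\beta$ shows that $2/a_3$ is an integer. Then $a_3=2$ and $\nu'=1$,
and we are back in the case $\nu=1$. $\square$

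\section{Completeness of the list}\label{proof}
Let $H$ be integrable. Up to equivalence, one of three cases occurs.
\begin{enumerate}
\item $H$ contains $xu$.
\item $H$ contains neither $xu$ nor $yv$, and its part of weight zero for
$\omega=k-l+10r$ is $H_0+Y_+$, with $\kappa\in\{1,1/3\}$.
\item All quadratic terms of $H$ have $l=0$.
\end{enumerate}
Indeed, suppose that $H$ is not equivalent to a Hamiltonian of the first two
kinds. Then $xu$ and $yv$ are absent, and by Lemma 6(iv) a shift along $u$
removes $Y_+,mu,u^2$. By the same argument for $\sigma H$, a shift along $v$
removes $Y_-,mv,v^2$. The second shift raises $k-l$, so it does not bring back
the first three terms. Now Lemma 6(iii), with the weight $k-2l+10r$, shows
that $uw$ is absent, and by symmetry so is $vw$.

\subsection{Hamiltonians containing $xu$.}
Use the weight $2k-l+10r$. After a scaling the part of weight zero is
$H_0+xu$, so $\kappa=1/4$. We have $\ell=1$ and $\alpha=(1,2)$, and we take
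$s=m-p$, $n=2p-m$. Then
\[
p=s+n,\qquad m=2s+n,\qquad R=2s^2+3ns+R_0=-\xi x^2 .
\]

{\bf Quadratic terms.} For $d=0,\dots,5$ put $\delta=(1,1-d)$ and
$W=e^\delta$. By (\ref{cone}), the terms of weight $d+1$ are $\pm fW$ with $f$
as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$d$ & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
terms & $Y_+,mu$ & $Y_0,mw,u^2$ & $Y_-,mv,uw$ & $yv,\ w^2$ & $vw$ & $v^2$\\ \hline
$f$ & $p,\ m$ & $ps,\ ms,\ R$ & $ps^2,ms^2,Rs$ & $(m+p)s^3,Rs^2$ & $Rs^3$ & $Rs^4$\\ \hline
\end{tabular}
\end{center}
These polynomials lie in the complex span $E_d$ of $s^{d+1}$, $ns^d$ and, for
$d\ge1$, $R_0s^{d-1}$. So does
\begin{equation}\label{Dsd}
Ds^d=d\,Rs^{d-1}+\big(2p+\tfrac12(1-d)m\big)s^d .
\end{equation}
Here $A_i=2i+3-d$ and $B_i=\big(3i+\frac12(5-d)\big)n$. Thus $i_0=1$ for
$d=3$, $i_0=2$ for $d=5$, and $i_0=0$ otherwise. In every case $B_i\ne0$ for
$i\ge i_0$. By (\ref{prod}), $L_d$ and, for $d\ge1$, $L_{d-1}$ do not vanish
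at $R_0=0$. So $nL_d\ne0$, and for $d\ge1$ the values $nL_d$ and $R_0L_{d-1}$
are linearly independent over $\C$. It follows that the kernel of $L$ in $E_d$
is spanned by $Ds^d$.

Compare $H$ with $H_0+xu$, taking $d=0,\dots,5$ in turn. The part of weight
$d+1$ must be a constant multiple of $(Ds^d)W$. For $d=0,1,2$ this function is
$\dot u$, $\dot w$, $-\dot v$ respectively. A shift along $u$, $w$ or $v$
removes it and otherwise changes only terms of higher weight. For $d\ge3$ the
polynomial (\ref{Dsd}) is not a combination of the listed $f$, so the multiple
is zero. The quadratic part of $H$ is thus reduced to $H_0+xu$.

{\bf Linear terms.} Compare $H$ with the Hamiltonian (\ref{F5}) that has the
same coefficient of $m$. The term $x$, of weight $9$, is excluded by
Lemma 3(a). The terms of weight $11$ are
\[
y=-s(3s+2n)W,\qquad u=-RW,\qquad W=1/x .
\]
For this $W$ we have $A_i=2i-1$ and $B_i=(3i-\frac12)n$. So $L_1=-\frac12n$,
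$L_2=\frac54n^2-R_0$, and
\[
L\big(s(3s+2n)\big)=\tfrac{11}4n^2-3R_0,\qquad L(R)=n^2-R_0 .
\]
These values are linearly independent over $\C$, so $y$ and $u$ are absent.
Finally $w$ and $-v$, of weights $12$ and $13$, are the functions $s^dW$
considered above for $d=1,2$. They are absent because $L_d\ne0$. Hence $H$ is
(\ref{F5}).

\subsection{Hamiltonians with leading part $H_0+Y_+$.}
Use the weight $k-l+10r$. We have $\ell=p$ and $\alpha=(1,1)$, and we take
$s=p$, $n=m-p$. For $d\ge1$ put $f_d=n^d\xi x^{1-d}$. Then $f_1=w$, $f_2=-v$
and
\begin{equation}\label{fd}
\dot f_d=\big(2p+2\kappa(1-d)m+u\big)f_d .
\end{equation}
Lemma 3 applies to $W=pf_d$, with $\delta=(1,1-d)$. By its part (d), for
constants $c_i$,
\begin{equation}\label{pole}
(c_1p+c_2m+c_3)f_d\quad\mbox{is exact only if}\quad c_2=c_3=0 .
\end{equation}

{\bf Quadratic terms.} Compare $H$ with $H_0+Y_+$. The terms of weight $1$ are
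$Y_0=pf_1$, $mw=mf_1$ and $uw$. By (\ref{br}) a shift along $w$ removes $uw$.
Then $mw$ is absent by (\ref{pole}), and $Y_0$ is absent by Lemma 3(a), as
$A_i=i(1+\kappa)+2>0$.

The terms of weight $2$ are $Y_-=-pf_2$, $mv=-mf_2$ and $w^2$. A shift along
$v$ removes $w^2$, and then $mv$ is absent by (\ref{pole}). Let $b$ be the
coefficient of $Y_-$. Now $A_i=i(1+\kappa)+2(1-\kappa)$, so Lemma 3(a) gives
$b=0$ when $\kappa=1/3$.

For both values of $\kappa$ the Hamiltonian $H_0+Y_++bY_-$ is integrable, and
we compare $H$ with it. The remaining quadratic terms are $vw=-uf_3$ and
$v^2=uf_4$. By (\ref{fd}) and (\ref{pole}) neither is exact. So the quadratic
part of $H$ is $H_0+Y_++bY_-$.

{\bf Linear terms.} The term $x$, of weight $9$, is excluded by Lemma 3(a)
with $W=x$.

Let $\kappa=1$. If $b\ne0$, the same argument for $\sigma H$ excludes $y$, and
$H$ differs from a Hamiltonian (\ref{F3}) by a combination of $w$ and $v$. If
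$b=0$, it differs by such a combination from a Hamiltonian (\ref{F4}). The
terms $w$ and $v$ have different weights, and by (\ref{pole}) neither is
exact. So the difference vanishes.

Let $\kappa=1/3$, and let $c_0m+qu$ be the part of $H$ of weight $10$. Compare
$H$ with $h+c_0m+qu$, which commutes with $n$. The terms of weight $11$ are
\[
w=-\frac{nR}{s}\,W,\qquad y=-n(m+p)W,\qquad W=1/x .
\]
Here $A_i=\frac43i-\frac23\ne0$ and $\ip z\delta=-m/3$. Lemma 3(d) excludes
$w$, and then Lemma 3(b) excludes $y$. Next, (\ref{pole}) excludes $v$. Thus
\[
H=G+\tfrac13(m+\lambda)^2+(p+q)u .
\]
The substitution $m\to m-\lambda$ is canonical in $\K$. It brings $H$ to the
form $h+2J_2e^\beta-J_1e^{2\beta}$, now with $\ell=p+q$. As in the proof of
Lemma 6, $e^\beta=(p+q)W$ must be exact, where $\dot W=-2pW$. Since
$A_i=\frac43i-2\ne0$, Lemma 3(b) gives $q=0$. Hence $H$ is (\ref{F6}).

\subsection{Hamiltonians with axially symmetric quadratic part.}
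The quadratic part is $H_0+b_1Y_0+b_2mw+b_3w^2$. A shift along $w$ acts by
\[
b_1\to b_1+2t,\qquad b_3\to b_3+b_1t+t^2,\qquad x\to x-tu,\qquad y\to y+tv .
\]
So we can make either $b_1$ or $b_3$ vanish. When $b_3=0$, a further shift
changes the sign of $b_1$.

\medskip
{\bf Lemma 7.} {\it Let $b_3=0$, let $H$ contain $x$, and let $q$ be the
coefficient of $u$ divided by that of $x$. Then either $b_1=b_2$ and
$\kappa q=b_2$, or $b_1=-b_2$ and $\kappa q=(1+\kappa)b_2$.}

{\bf Proof.} Scale the coefficient of $x$ to $1$. The part of weight zero for
$\omega=r-l$ is $H_0+b_1Y_0+b_2mw+x+qu$. It is integrable, and on the zero
level it equals
\[
\tilde H=(1-b_1\xi)\,\hat p^{\,2}+\frac{\Delta}{1-b_1\xi}\,m^2+(1+q\xi)\,x,
\]
where
\[
\hat p=p+\theta\xi m,\qquad \theta=\frac{b_1-b_2}{2(1-b_1\xi)},\qquad
\Delta=(1-b_1\xi)(\kappa+b_2\xi)-\tfrac14(b_1-b_2)^2\xi^2 .
\]
Let $\varphi(\xi)$ be the power series with $\varphi'=-\theta\varphi$ and
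$\varphi(0)=1$. Then $N=\kappa m^2+\varphi x$ commutes with $\xi$ and with
$\hat p$. So it is an integral of
\[
H'=(1-b_1\xi)\,\hat p^{\,2}+\frac{\Delta}{\kappa(1-b_1\xi)}\,N .
\]
Substitute $\xi\to\eps\xi$ and apply Lemma 4 to $\tilde H$ and $H'$, with
$h=\ip zz+x$ and $\alpha=(0,1)$. Their difference is a series in the monomials
$\xi^dx$, $d\ge1$. For these $A_i=(i+2)\kappa\ne0$, so none of them is exact,
by Lemma 3(a). Hence $\tilde H=H'$, that is,
\[
\Delta\,\varphi=\kappa(1+q\xi)(1-b_1\xi).
\]
If $b_1=0$, then $\varphi=\exp(b_2\xi/2)$, which forces $b_2=q=0$. If
$b_1\ne0$, the identity becomes
\[
\Delta=\kappa(1+q\xi)(1-b_1\xi)^{(b_1+b_2)/(2b_1)} .
\]
The coefficient of $\xi^2$ in $\Delta$ is $-(b_1+b_2)^2/4$, and
$\Delta(1/b_1)=-(b_1-b_2)^2/(4b_1^2)$. So for $b_1\ne\pm b_2$ the left side
has two zeros other than $1/b_1$, counted with multiplicity, while the right
side has at most one. Therefore $b_1=\pm b_2$, and the identity gives the
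stated values of $q$. $\square$

\medskip
Suppose first that $H$ contains $u$ but not $x$. Make $b_1=0$ and use the
weight $k-4l+3r$. The terms $u,mw,w^2,m,w,y,v$ have weights $0,1,2,3,4,7,8$.
After a scaling the part of weight zero is $H_0+u$, so $\kappa=1$. Take
$n=m-p$, $s=p$, and compare $H$ with the integrable Hamiltonian $H_0+u+c_0m$
that has the same coefficient of $m$. For
\[
mw=nm\,\xi,\qquad w^2=n^2\xi^2,\qquad w=n\,\xi
\]
there is no resonance. Lemma 3(b) excludes the first of these terms, and
Lemma 3(a) excludes the other two. Thus $H=H_0+u+c_0m+cy+c'v$. If $c=0$, this
is a Hamiltonian (\ref{F3}). If $c\ne0$, Lemma 7 for $\sigma H$ gives $c'=0$,
and $H$ is a Hamiltonian (\ref{F4}).

By the symmetry $\sigma$ we may now assume that $u$ occurs only together with
$x$, and $v$ only together with $y$. Shifts along $w$ preserve this property.
If neither $x$ nor $y$ occurs, we make $b_1=0$ and obtain (\ref{F1}).

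Otherwise we may assume that $x$ has coefficient $1$. By Lemma 7 we can
arrange $b_3=0$ and $b_1=b_2=b$. As $Y_0+mw=J_2-yu$, the quadratic part is
$H_0-byu$. Lemma 7 shows that $u$ has coefficient $b/\kappa$. Let $c_-$ be the
coefficient of $y$. Then $v$ has coefficient $(1+\kappa)bc_-/\kappa$: for
$c_-\ne0$ this is Lemma 7 for $\sigma H$, and for $c_-=0$ it is our
assumption. So $H$ differs from a Hamiltonian (\ref{F2}) by a multiple of $w$.

Compare the two using the weight $k-l+r$. Then $h=\ip zz+x$, and we take
$s=m$, $n=p$. For $w=(s-n)\xi$ there is the resonance $j=0$, so $w$ is not
exact by Lemma 3(c). Hence $H$ is (\ref{F2}), and the theorem is proved.
$\square$

\subsection{Proof of the corollary.}
The bound $6$ follows from the theorem. To see that it is sharp, let $I$ be a
polynomial integral of (\ref{F6}) of degree less than $6$. Put $J_1=0$ and
substitute $m\to m-\lambda$ in $\K$. By (\ref{chart}), $I$ becomes a Laurent
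polynomial in $\xi$ and $x$. Its constant term is a polynomial in $z$ and
$J_2$ of degree at most $\deg I$, where $J_2$ counts as quadratic.

For $J_2\ne0$ the proof of Lemma 5 shows that this constant term is invariant
under the reflections along $(1,1)$ and $\beta$. For $\kappa=1/3$ they
generate the dihedral group of order $12$, whose invariants of degree less
than $6$ are polynomials in $\ip zz$. So the constant term is
$\Phi(\ip zz,J_2)$ for some polynomial $\Phi$. The integral $I-\Phi(H,J_2)$
then has zero constant term. By the same proof it vanishes for $J_1=0$, so it
is $J_1$ times an integral of lower degree. By induction $I$ is a polynomial
in $H,J_1,J_2$.

Now let $H$ be real and integrable. Complex conjugation interchanges $x$ with
$y$ and $u$ with $v$. So $xu$ and $yv$ are both present or both absent, which
excludes (\ref{F5}). Likewise, the terms $Y_+,mu,u^2$ can be removed by a
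shift iff the terms $Y_-,mv,v^2$ can. By (\ref{gauge}) this excludes
(\ref{F6}), and also (\ref{F4}) with $b\ne0$. If $H$ is equivalent to
(\ref{F4}) with $b=0$, the shift that reduces its quadratic part to $H_0$ is
unique and therefore real. After this shift $H$ lacks either $x$ and $v$, or
$y$ and $u$. Being real, it lacks all four, and so it belongs to (\ref{F1}).
$\square$

\end{document}
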